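\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\cQ{\mathcal{Q}}
\def\cD{\mathcal{D}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stable solutions with nondecreasing nonlinearity]{Stable solutions of $(-\Delta)^su=f(u)$ with $f$ nondecreasing are H\"older continuous up to dimension $8$ for $s\ge 1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a universal interior H\"older estimate for stable solutions of $(-\Delta)^su=f(u)$, assuming only that $f$ is nondecreasing. It holds for $n\le 8$ when $s\in[1/2,1)$, and for $n=9$ when $s\in[3/4,1)$. The dimension is optimal for $s\in[1/2,0.632]\cup[3/4,1)$, in particular for the half-Laplacian. Such estimates were known only for convex nonlinearities. As a consequence, in these dimensions the extremal solution in a convex domain is bounded without any convexity assumption on $f$. The proof inserts the weight that saturates the fractional Hardy inequality into a dual form of the stability condition. It also gives universal $L^2$ and $BV$ bounds for $f(u)$, for all $n$ and $s$.
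\end{abstract}

\maketitle

\section{Introduction}

This paper establishes a H\"older estimate for stable solutions of
\begin{equation}\label{eq}
(-\Delta)^su=f(u)\quad\mbox{in }B_1\subset\R^n
\end{equation}
which requires neither convexity nor a sign of the nonlinearity (see Theorem \ref{main}). For the half-Laplacian it reaches the optimal dimension $n=8$.

For the Laplacian, Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS} proved that stable solutions are H\"older continuous in the interior for $n\le9$ and every $f\ge0$. The sign condition was recently removed in \cite{HZZ}. In particular, the local interior theory does not need $f$ to be convex.

For $s\in(0,1)$, the regularity problem was formulated by Ros-Oton and Serra \cite{RS}, who constructed the extremal solution for every positive, nondecreasing, superlinear $f$. They proved its boundedness for $n<4s$ if $f$ is convex, and for $n<10s$ if $ff''/(f')^2$ has a limit at infinity. Ros-Oton \cite{R} reached the optimal dimension for the exponential in symmetric domains, and Sanz-Perela \cite{SP} treated radial solutions. Cabr\'e and Sanz-Perela \cite{CSP} obtained a universal H\"older estimate for $s=1/2$, $n\le4$, and $f$ nonnegative and convex. They conjectured that boundedness holds up to $n=8$ for a wide class of nonlinearities. The best result so far is due to Xiao \cite{X}, who proved the H\"older estimate in the optimal dimensions for every $s$, again for $f$ nonnegative and convex.

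Thus, outside the radial case, all these results impose a condition on $f''$. To our knowledge, the problem has remained open in the class of nondecreasing nonlinearities in which it was posed. This class is considerably larger: for instance, $f$ may be a staircase with arbitrarily steep steps, so that $f'(u)$ gives no pointwise control of $f(u)$.

To state our results, we write
\[
\|u\|_{L^1_s}:=\int_{\R^n}\frac{|u(x)|}{(1+|x|)^{n+2s}}\,dx,\qquad [\xi]_s^2:=\int_{\R^n}|(-\Delta)^{s/2}\xi|^2\,dx.
\]

\begin{defi}\label{defstable}
Let $f\in C^1(\R)$. A function $u\in C^1(B_1)\cap L^1_s$ is a \emph{stable solution} of \eqref{eq} if it satisfies the equation in the sense of distributions and
\begin{equation}\label{stab}
\int_{B_1}f'(u)\,\xi^2\,dx\le[\xi]_s^2\qquad\mbox{for all }\xi\in C^\infty_c(B_1).
\end{equation}
\end{defi}

By the usual bootstrap, locally bounded solutions are $C^1$. Our main result is the following a priori estimate.

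\begin{thm}\label{main}
Assume that
\begin{equation}\label{range}
n\le8\ \mbox{ and }\ s\in[1/2,1),\qquad\mbox{or}\qquad n=9\ \mbox{ and }\ s\in[3/4,1).
\end{equation}
Let $f\in C^1(\R)$ be nondecreasing and let $u$ be a stable solution of \eqref{eq}.

Then,
\[
\|u\|_{C^\alpha(\overline B_{1/2})}\le C\|u\|_{L^1_s},
\]
where $\alpha>0$ and $C$ depend only on $n$ and $s$.
\end{thm}

By \cite[Section 3]{RS}, the function $-2s\log|x|$ is an unbounded stable weak solution, with $f$ a positive multiple of the exponential, when $n\ge10$, and also when $n=9$ and $s\le0.63237\ldots$\,. In this sense the dimension in Theorem \ref{main} is optimal for every $s\in[1/2,0.632]\cup[3/4,1)$. Our proof does not cover $s<1/2$, nor $n=9$ with $0.63237\ldots<s<3/4$. In those cases the result of \cite{X} for convex $f$ remains the best available.

Some hypothesis on $f$ is needed for an estimate of this form. Indeed, for $s=1/2$ the functions $\arctan(x_1/\varepsilon)$ are monotone, hence stable, solutions with $f(u)=\sin(2u)/(2\varepsilon)$.

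Our main application concerns the problem
\begin{equation}\label{gelfand}
(-\Delta)^su=\lambda f(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ in }\R^n\setminus\Omega,
\end{equation}
in a bounded smooth domain, under the assumptions of \cite{RS}:
\begin{equation}\label{hypf}
f\in C^1([0,\infty))\mbox{ is nondecreasing},\qquad f(0)>0,\qquad \lim_{t\to\infty}f(t)/t=\infty.
\end{equation}
By \cite[Proposition 1.2]{RS}, there is $\lambda^*\in(0,\infty)$ such that \eqref{gelfand} has a bounded, positive, stable minimal solution $u_\lambda$ for $0<\lambda<\lambda^*$. As $\lambda\uparrow\lambda^*$ these solutions increase to a weak solution $u^*\in L^1(\Omega)$, the extremal solution.

\begin{cor}\label{cor}
Assume \eqref{range} and \eqref{hypf}. Then, $u^*$ is locally bounded in $\Omega$. If $\Omega$ is convex, then $u^*\in L^\infty(\Omega)$.
\end{cor}

On the way to Theorem \ref{main} we obtain a bound with no restriction on $n$ or $s$.

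\begin{thm}\label{L2}
Let $n\ge1$, $s\in(0,1)$, and let $f\in C^1(\R)$ be nondecreasing. Then, every stable solution of \eqref{eq} satisfies
\[
\|f(u)\|_{L^2(B_{3/4})}+\|\nabla (f(u))\|_{L^1(B_{1/4})}\le C(n,s)\|u\|_{L^1_s}.
\]
\end{thm}

We now describe the proof of Theorem \ref{main}. Its plan comes from the classification of stable $s$-minimal cones by Cabr\'e, Cinti, and Serra \cite{CCS}. There, stability is tested with a radial function that almost saturates the Hardy inequality, the radial variable is integrated out, and the universal $BV$ estimate of \cite{CSV} controls what is left. We have three corresponding ingredients.
\begin{itemize}
\item[a)] A dual form of stability, which is an instance of the Birman--Schwinger principle (see \cite{LS}). Since $f'(u)\nabla u=\nabla(f(u))$, it gives a quadratic inequality for $(-\Delta)^su$ in which $f$ no longer appears. This is where $f'\ge0$ is used.
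\item[b)] Theorem \ref{L2}, which takes the place of the $BV$ estimate. As in \cite{SZ,CSV}, it comes from the fact that stability penalizes changes in the direction of the gradient.
\item[c)] The Hardy weight $|x|^{-(n-2s)/2}$, for which the quadratic form in a) is diagonalized by the Mellin transform and spherical harmonics.
\end{itemize}

In \cite{CFRS,CSP} the Hardy weight multiplies $x\cdot\nabla u$. We also use the tangential derivatives, coupled to the radial one with a reversed sign; see \eqref{M0}. This choice makes the resulting symbol positive on all spherical harmonics.

Section 2 contains ingredient a), and Section 3 recalls some classical facts. Theorem \ref{L2} is proved in Section 4, and the positivity of the symbol in Section 5. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 6. Constants $c,C>0$ depend only on $n$ and $s$ unless otherwise indicated.

\section{On the dual form of stability}

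Let $G(x,\bar x)$ be the Green function of $(-\Delta)^s$ in $B_1$.

\begin{lem}\label{dual}
Let $u$ be a stable solution of \eqref{eq}, and assume that $V:=f'(u)\ge0$. Then, for every $h\in L^2(\R^n)$ vanishing outside $B_{1/2}$,
\[
\iint G(x,\bar x)\,(Vh)(x)\,(Vh)(\bar x)\,dx\,d\bar x\le\int Vh^2\,dx.
\]
\end{lem}

\begin{proof}
Let $\xi\in H^s(\R^n)$ solve $(-\Delta)^s\xi=Vh$ in $B_1$, with $\xi=0$ outside $B_1$. By density and Fatou's lemma, \eqref{stab} holds for $\xi$. The double integral equals
\[
[\xi]_s^2=\int Vh\xi\le\Big(\int Vh^2\Big)^{1/2}\Big(\int V\xi^2\Big)^{1/2}\le\Big(\int Vh^2\Big)^{1/2}[\xi]_s,
\]
and the lemma follows.
\end{proof}

\begin{rem}\label{dummy}
If $u$ is a stable solution in dimension $n$, then $(x,x')\mapsto u(x)$ is a stable solution in any higher dimension, with comparable $L^1_s$ norm. To check stability, apply \eqref{stab} for each fixed $x'$ and note that $\int[\xi(\cdot,x')]_s^2\,dx'\le[\xi]_s^2$, by Plancherel's theorem. Hence we assume $n\ge3$ from now on. For the same reason, it suffices to prove Theorem \ref{main} in the two cases
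\begin{equation}\label{cases}
n=8,\ s\in[1/2,3/4]\qquad\mbox{and}\qquad n=9,\ s\in[3/4,1).
\end{equation}
\end{rem}

\section{Known results used in the proof}

We set
\[
a:=\frac{n-2s}2,
\]
and we denote by $I\varphi=K*\varphi$ the Riesz potential, where $K(z)=c_{n,s}|z|^{-2a}$ is the fundamental solution of $(-\Delta)^s$. The first facts that we need follow from the explicit Poisson kernel of the ball.

\begin{prop}[see \cite{Bu,Si}]\label{green}
We have $G(x,\bar x)=K(x-\bar x)-H(x,\bar x)$, with $H$ smooth in $B_1\times B_1$. Moreover, $G(x,\bar x)\ge c|x-\bar x|^{2s-n}$ in $B_{1/2}\times B_{1/2}$.

If $v\in L^1_s$ and $(-\Delta)^sv=0$ in $B_{2/3}$, then $\|v\|_{C^4(\overline B_{1/2})}\le C\|v\|_{L^1_s}$.
\end{prop}

We also need the action of $I$ on homogeneous functions. Throughout, $\theta=x/|x|$.

\begin{thm}[see \cite{DKK} and {\cite[Chapter IV]{SW}}]\label{riesz}
Let $Y$ be a spherical harmonic of degree $l$, and let $0<\re\beta<n-2s$. Then,
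\[
I\big(|x|^{-\beta-2s}Y(\theta)\big)=g_l(\beta)\,|x|^{-\beta}Y(\theta),\qquad
g_l(\beta):=4^{-s}\,\frac{\Gamma(\frac{l+\beta}2)\,\Gamma(\frac{l+n-2s-\beta}2)}{\Gamma(\frac{l+2s+\beta}2)\,\Gamma(\frac{l+n-\beta}2)}.
\]
\end{thm}

The number $1/g_0(a)$ is the best constant in the fractional Hardy inequality. Differentiating the formula above and continuing analytically in $\beta$, we get
\begin{equation}\label{rieszgrad}
I\big(\nabla(|x|^{-\beta-2s}Y)\big)=g_l(\beta)\,\nabla(|x|^{-\beta}Y)\qquad\mbox{for }-1<\re\beta<n-2s-1,\ \ \beta\ne0.
\end{equation}

\section{Bounding the nonlinear term}

In this section $u$ is a stable solution and $f'\ge0$. Fix $\psi\in C^\infty_c(B_{3/4})$ and $\chi\in C^\infty_c(B_{1/2})$, with values in $[0,1]$, such that $\psi=1$ in $B_{2/3}$ and $\chi=1$ in $B_{1/4}$. Define
\[
F:=\psi f(u)\in C^1_c(B_{3/4}),\qquad v:=u-IF.
\]
Proposition \ref{green} gives
\begin{equation}\label{v}
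\|v\|_{C^4(\overline B_{1/2})}\le C\big(\|u\|_{L^1_s}+\|F\|_{L^2}\big).
\end{equation}
In addition, by the equation,
\begin{equation}\label{weak}
\Big|\int F\varphi\Big|=\Big|\int u\,(-\Delta)^s(\psi\varphi)\Big|\le C\|u\|_{L^1_s}\|\varphi\|_{C^2(\overline B_{3/4})}.
\end{equation}

To a field $M(x)$ of matrices with $n$ columns we associate the symmetric bilinear form
\[
\cQ_M(\varphi,\tilde\varphi):=\iint K(x-\bar x)\,\nabla\varphi(x)\cdot\mathcal S(x,\bar x)\nabla\tilde\varphi(\bar x)\,dx\,d\bar x,
\]
where $\mathcal S(x,\bar x):=M(x)^TM(\bar x)-\frac12(M^TM)(x)-\frac12(M^TM)(\bar x)$. Thus,
\begin{equation}\label{Qdiag}
\cQ_M(\varphi,\varphi)=\int M\nabla\varphi\cdot I(M\nabla\varphi)-\int M\nabla\varphi\cdot M\,I(\nabla\varphi).
\end{equation}

\begin{prop}\label{basic}
Let $M\in L^2$ vanish outside $B_{1/2}$. Set $Z:=M\nabla F$ and
\[
\cD:=\iint G(x,\bar x)\big(|Z(x)||Z(\bar x)|-Z(x)\cdot Z(\bar x)\big)\,dx\,d\bar x\ge0.
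\]
Then,
\begin{equation}\label{key}
\cD+\cQ_M(F,F)\le\iint H(x,\bar x)\,Z(x)\cdot Z(\bar x)\,dx\,d\bar x+\int Z\cdot M\nabla v.
\end{equation}
\end{prop}

\begin{proof}
Take $h=|M\nabla u|$ in Lemma \ref{dual}. Since $Z=VM\nabla u$, we have $Vh=|Z|$ and $Vh^2=Z\cdot M\nabla u$. Now insert $G=K-H$ and $\nabla u=I(\nabla F)+\nabla v$.
\end{proof}

Although $\cQ_M$ is written in terms of gradients, it is bounded in $L^2$ when $M$ is smooth.

\begin{lem}\label{kernel}
Let $M$ be smooth and compactly supported. Then, for $\varphi,\tilde\varphi\in C^1_c(B_1)$,
\[
\cQ_M(\varphi,\tilde\varphi)=\iint \mathcal K(x,\bar x)\varphi(x)\tilde\varphi(\bar x)\,dx\,d\bar x,
\]
where $\mathcal K:=\sum_{i,j}\partial_{x_i}\partial_{\bar x_j}(K\mathcal S_{ij})$ satisfies $|\mathcal K|\le C_M|x-\bar x|^{2s-n}$.
\end{lem}

\begin{proof}
The symmetric part of the matrix $\mathcal S$ is $-\frac12(M(x)-M(\bar x))^T(M(x)-M(\bar x))$. It vanishes to second order on the diagonal, so its contribution to $\mathcal K$ has the stated size. The antisymmetric part $\mathcal A$ is orthogonal to $D^2K$, and hence it contributes
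\[
\sum_{i,j}\big(\partial_iK\,(\partial_{x_j}+\partial_{\bar x_j})\mathcal A_{ij}+K\,\partial_{x_i}\partial_{\bar x_j}\mathcal A_{ij}\big).
\]
Since $\mathcal A(x,x)=0$, we have $(\partial_{x_j}+\partial_{\bar x_j})\mathcal A=O(|x-\bar x|)$, and the bound follows. The same bound holds, uniformly in $\eta$, when $K(z)$ is replaced by $c_{n,s}(|z|^2+\eta^2)^{-a}$. We integrate by parts with this kernel and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
Let us call a quantity \emph{negligible} if, for every $\varepsilon>0$, its absolute value is at most $\varepsilon\|F\|_{L^2}^2+C_\varepsilon\|u\|_{L^1_s}^2$, with $C_\varepsilon$ independent of $u$ and $f$.

{\em Step 1.} Let $\mathcal K$ be a fixed kernel, smooth off the diagonal in $B_1\times B_1$. Assume that $|\mathcal K|\le C|x-\bar x|^{\gamma-n}$ in $B_{3/4}\times B_{3/4}$ for some $\gamma>0$. Then $\iint\mathcal K F(x)F(\bar x)$ is negligible. Indeed, by Young's inequality the part $\chi(\frac{x-\bar x}\eta)\mathcal K$ contributes at most $C\eta^\gamma\|F\|_{L^2}^2$. The remaining part is smooth, and we apply \eqref{weak} in each variable.

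We use Proposition \ref{basic} with $M=\chi\,{\rm Id}$, so that $Z=\chi\nabla F$. By Lemma \ref{kernel}, $\cQ_M(F,F)$ is negligible. So is the right-hand side of \eqref{key}, as we see by integrating by parts and using \eqref{v} and \eqref{weak}. Therefore, $\cD$ is negligible.

{\em Step 2.} Write $z=x-\bar x$ and consider the symmetric form
\[
\mathcal B(X,\tilde X):=-\iint\frac{(z\cdot X(x))\,(z\cdot\tilde X(\bar x))}{|z|^n}\,dx\,d\bar x.
\]
Since ${\rm Id}-2z\otimes z/|z|^2$ is an isometry,
\[
|Z(x)||Z(\bar x)|-Z(x)\cdot Z(\bar x)\ge-2|z|^{-2}(z\cdot Z(x))(z\cdot Z(\bar x)).
\]
The left-hand side is nonnegative, and $G\ge c|z|^{2-n}$ in $B_{1/2}\times B_{1/2}$. Hence $\mathcal B(Z,Z)\le C\cD$.

On the other hand, $\sum_i\partial_i(z_iz_j|z|^{-n})=z_j|z|^{-n}$ and ${\rm div}(z|z|^{-n})=|S^{n-1}|\delta_0$. Thus, for $\varphi\in C^1_c$,
\[
\mathcal B(\nabla\varphi,\tilde X)=\iint\varphi(x)\frac{z\cdot\tilde X(\bar x)}{|z|^n}\,dx\,d\bar x,\qquad \mathcal B(\nabla\varphi,\nabla\varphi)=|S^{n-1}|\int\varphi^2.
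\]
Writing $Z=\nabla(\chi F)-F\nabla\chi$, we see from Step 1 that $\mathcal B(Z,Z)-|S^{n-1}|\int(\chi F)^2$ is negligible. We conclude that
\begin{equation}\label{absorb}
\int_{B_{1/4}}f(u)^2\le\varepsilon\int_{B_{3/4}}f(u)^2+C_\varepsilon\|u\|^2_{L^1_s}\qquad\mbox{for all }\varepsilon>0.
\end{equation}

{\em Step 3.} We absorb the first term with L. Simon's covering argument, as in \cite{CSV}. For $p\in B_{7/8}$ let $d_p=7/8-|p|$, and set
\[
N:=\sup_{p\in B_{7/8}}d_p^{\,n+4s}\int_{B_{d_p/4}(p)}f(u)^2<\infty.
\]
The function $u(p+d_p\,\cdot)$ is a stable solution with nonlinearity $d_p^{2s}f$, and its $L^1_s$ norm is at most $Cd_p^{-n}\|u\|_{L^1_s}$. The ball $B_{3d_p/4}(p)$ is covered by a dimensional number of balls $B_{d_p/16}(q)$ with $d_q\ge d_p/4$. Hence \eqref{absorb} gives $N\le C\varepsilon N+C_\varepsilon\|u\|^2_{L^1_s}$. Choosing $\varepsilon$ small, we obtain the $L^2$ bound.

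Step 1 now yields $\cD\le C\|u\|_{L^1_s}^2$. Since $G\ge c$ in $B_{1/2}\times B_{1/2}$, we have
\[
\Big(\int|Z|\Big)^2\le C\cD+\Big|\int Z\Big|^2=C\cD+\Big|\int F\nabla\chi\Big|^2\le C\|u\|_{L^1_s}^2,
\]
which is the gradient bound.
\end{proof}

\section{Auxiliary results on quotients of Gamma functions}

From now on $(n,s)$ is as in \eqref{cases}. We set $\nu:=(n-2)/2$ and $m:=(\nu-2)^2$, and we fix the following constants. All decimals in this section are exact.
\[
\begin{array}{c|cccccccc}
n&\nu&m&s_0&b&r_0&\epsilon_0&A&B\\ \hline
8&3&1&1/2&3/(8s)&0.2&5/16&4.125&6\\
9&7/2&9/4&3/4&1/4&0.35&3/8&5&10.7
\end{array}
\]
For an integer $l\ge0$ and $\tau\in\R$, we write
\[
L:=l+\nu,\quad w:=L+i\tau,\quad y:=\tau^2,\quad \mu:=l(l+2\nu),\quad R:=|w|^2=\mu+y+\nu^2.
\]
Given $\alpha\in[0,1/4]$, let $\beta:=-\alpha+i\tau$, $\sigma:=\beta+2s$, and
\[
\omega_-:=\frac{l\,|l+2\nu+b\sigma|^2}{2L},\qquad\omega_+:=\frac{(l+2\nu)\,|l-b\sigma|^2}{2L}.
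\]
The symbol that will appear in Section 6 is $E_\alpha:=\Lambda_\alpha-\re\big(Q_\alpha\,g_l(\beta)\big)$, where
\begin{align*}
\Lambda_\alpha&:=(4-b^2)|\sigma|^2g_l(a+i\tau)+\omega_-\,g_{l-1}(a+i\tau)+\omega_+\,g_{l+1}(a+i\tau),\\
Q_\alpha&:=\mu+4\beta\bar\sigma=\mu+4(y+\alpha^2-2s\alpha)+8is\tau.
\end{align*}
It is smooth in $(\alpha,\tau)$, since for $l=0$ the factor $\beta$ cancels the pole of $g_0$ at the origin. The goal of this section is the following bound.

\begin{prop}\label{symbol}
There exist $\alpha\in(0,1/4]$ and $c>0$ such that $E_\alpha\ge cR^{-s}$ for all $l$ and $\tau$.
\end{prop}

We will express $g_l$ through the functions
\[
P_p(z):=2^p\,\frac{\Gamma(\frac{z+1+p}2)}{\Gamma(\frac{z+1-p}2)}.
\]
The definitions and the relation $\Gamma(z+1)=z\Gamma(z)$ give
\begin{gather}
P_{p+2}(z)=(z^2-(p+1)^2)P_p(z),\qquad P_{1/2}(z)P_{1/2}(z+1)=z+\tfrac12,\label{rec}\\
P_{1+s}(z)=P_s(z)\,P_{1/2}(z+s+\tfrac12)\,P_{1/2}(z-s-\tfrac12),\label{split}\\
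g_l(a+i\tau)=\frac1{|P_s(w)|^2},\quad g_{l\mp1}(a+i\tau)=\frac{|w\pm s|^2}{|P_{1+s}(w)|^2},\quad|g_l(i\tau)|=\Big|\frac{P_{\nu+1-2s}(w)}{P_{\nu+1}(w)}\Big|.\label{gP}
\end{gather}

\begin{lem}\label{jensen}
If $0<p\le1$ and $\re z>0$, then $|P_p(z)|^{2/p}\le|z|^2+\frac{1-p^2}3$.
\end{lem}

\begin{proof}
Gauss' integral for $\Gamma'/\Gamma$ gives $P_p'(z)/P_p(z)=\int_0^\infty e^{-zt}\frac{\sinh pt}{\sinh t}\,dt$. Now,
\[
\frac{\sinh pt}{p\sinh t}=\prod_{j\ge1}\Big(p^2+\frac{1-p^2}{1+t^2/(j\pi)^2}\Big)=1-\frac{1-p^2}6\,t^2+O(t^4),
\]
and each factor is the Fourier transform of an even probability measure. Hence the product is the Fourier transform of an even probability measure $\varrho$ with variance $(1-p^2)/3$. It follows that $P_p'(z)/P_p(z)=p\int(z+it)^{-1}d\varrho(t)$. Since $z^{-p}P_p(z)\to1$ as $z\to+\infty$, we get
\[
\log|P_p(z)|^{2/p}=\int\log|z+it|^2\,d\varrho(t).
\]
Jensen's inequality concludes the proof.
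\end{proof}

We first treat $\alpha=0$. We write $\Lambda=\Lambda_0$, $Q=Q_0$, and
\begin{gather*}
S:=y+4s^2,\qquad W:=\mu+4S,\qquad r:=R+r_0,\qquad e:=|w^2-m|,\\
k:=4s(\nu-s),\qquad k_0:=4s_0(\nu-s_0),\qquad\vartheta:=k/k_0\in[1,s/s_0],\qquad J:=\frac{\vartheta A\mu-BS}r,\\
D:=|w^2-\nu^2|^2=(\mu+y)^2+4\nu^2y,\qquad D':=|w^2-(\nu-2s)^2|^2=D+k(2\mu-2y+k).
\end{gather*}
Note that $|Q|^2=(\mu+4y)^2+64s^2y$. Also, $W+J\ge\mu+3S\ge cR$, because $B<r$. The next lemma reduces the problem to an algebraic inequality.

\begin{lem}\label{reduce}
For $(l,\tau)\ne(0,0)$ we have
\[
|g_l(i\tau)|\le\frac{r}{e\,|P_s(w)|^2}\sqrt{\frac{D'}D}\qquad\mbox{and}\qquad\Lambda\ge\frac r{e\,|P_s(w)|^2}\,(W+J).
\]
\end{lem}

\begin{proof}
We omit the argument of $P_p$ when it is $w$.

{\em Step 1.} Let $p:=\nu-1-2s\in[1/2,1]$. By \eqref{rec} and \eqref{gP},
\[
|g_l(i\tau)|=\frac1e\sqrt{\frac{D'}D}\,\Big|\frac{P_p}{P_{\nu-3}}\Big|.
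\]
So the first inequality amounts to $|P_pP_s^2|\le r|P_{\nu-3}|$. By Lemma \ref{jensen} and the weighted arithmetic--geometric mean inequality,
\[
|P_pP_s^2|\le(R+\rho)^{(\nu-1)/2},\qquad\rho:=\frac13\Big(1-\frac{p^3+2s^3}{p+2s}\Big)\le\frac13\Big(1-\frac{(\nu-1)^2}9\Big).
\]
If $n=8$, then $\rho\le5/27<r_0$ and $P_0=1$, as desired. If $n=9$, then $\rho<0.11$. Moreover, by \eqref{rec} and Lemma \ref{jensen},
\[
|P_{1/2}|^4\ge2|w+\tfrac12|^2-|P_{1/2}(w+1)|^4\ge R-\tfrac34.
\]
With $t=R+0.11>12$, this gives $r^4|P_{1/2}|^4\ge t^3(t+0.96)(t-0.86)\ge t^5\ge|P_pP_s^2|^4$.

{\em Step 2.} By \eqref{gP}, we have $\Lambda=(4-b^2)S|P_s|^{-2}+U|P_{1+s}|^{-2}$, where
\[
U:=\omega_-|w+s|^2+\omega_+|w-s|^2=(\mu+b^2S)(R+s^2)+2s(\nu+4sb)\mu-2s\nu b^2S.
\]
In particular $U\ge0$. Let $\tilde w:=L+i\sqrt{y+1/4}$. Since $e\ge R-m$ and $R\ge\nu^2$,
\[
|\tilde w^2-m|^2=e^2+\tfrac12(R+m)+\tfrac1{16}\le(e+\epsilon_0)^2.
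\]
Thus \eqref{split} and Lemma \ref{jensen} give
\[
|P_{1+s}/P_s|^2\le|\tilde w^2-(s+\tfrac12)^2|\le e+\delta,\qquad\delta:=|(s+\tfrac12)^2-m|+\epsilon_0.
\]
Using $e\ge R-m$ once more, we find
\begin{align*}
e|P_s|^2\Lambda&\ge(R-m)\Big((4-b^2)S+\frac U{R-m+\delta}\Big)\\
&=rW-(m+r_0)(\mu+4S)+\frac{R-m}{R-m+\delta}\,(a_1\mu-a_2S),
\end{align*}
where $a_1:=s^2+m-\delta+2s\nu+8s^2b$ and $a_2:=b^2(2s\nu-s^2-m+\delta)$. When $\mu\ne0$ we have $R-m\ge6\nu-3$. Hence it remains to check that
\begin{equation}\label{check}
0\le a_2\le B-4(m+r_0)\qquad\mbox{and}\qquad\frac{(6\nu-3)\,a_1}{6\nu-3+\delta}\ge m+r_0+\vartheta A.
\end{equation}

If $n=8$, then $a_2=\frac9{64s^2}(7s-\frac{23}{16})$ is positive and decreasing in $s$, so $a_2\le\frac{297}{256}<1.2$. With $t=s-\frac12\in[0,\frac14]$ we have $a_1=\frac{87}{16}+8t$, $\delta\le\frac5{16}+\frac94t$, and $\vartheta\le1+1.6t$. The second inequality in \eqref{check} then follows from
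\[
(15.3125+2.25t)(5.325+6.6t)\le81.54+117t\le15a_1.
\]

If $n=9$, then $\delta=\frac{19}8-s-s^2\le\frac{17}{16}$ and $a_2=\frac1{16}(6s-2s^2+\frac18)\in(0,0.3)$. Moreover, $a_1=4s^2+8s-\frac18\ge\frac{65}6s$. Therefore
\[
\frac{18a_1}{18+\delta}\ge0.94\cdot\frac{65}6\,s\ge2.6+\frac{20}3\,s\ge m+r_0+\vartheta A.\qedhere
\]
\end{proof}

\begin{lem}\label{algebra}
For all $l$ and $\tau$, we have $(W+J)^2D\ge(1+c/R)\,|Q|^2D'$.
\end{lem}

\begin{proof}
{\em Step 1.} Let $l=0$. Then $|Q|^2=16yS$, $D=y(y+4\nu^2)$, and $D'=S(y+4(\nu-s)^2)$. For $y>0$ we get
\[
\frac{(W+J)^2D}{|Q|^2D'}\ge\frac{(r-B/4)^2(y+4\nu^2)}{r^2\,(y+4(\nu-s_0)^2)}.
\]
The claim follows, for $n=8$ and $n=9$ respectively, from
\begin{align*}
(y+7.7)^2(y+36)-(y+9.2)^2(y+25)&\ge8y^2+69y+18,\\
(y+9.925)^2(y+49)-(y+12.6)^2(y+30.25)&\ge13y^2+150y+24.
\end{align*}

{\em Step 2.} Let now $l\ge1$, so that $\mu\ge n-1$. Set
\[
\Theta:=\frac{W^2+2WJ}{|Q|^2}-1,\qquad\Xi:=(1+\Theta)D-D'=\Theta D-k(2\mu-2y+k).
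\]
Since $D'\le CR^2$, it suffices to prove that $\Xi\ge cR$. In this step we show that $\Xi\ge\vartheta\,\Xi_0$, where the subscript $0$ denotes the value at $s=s_0$ for the same $\mu$ and $y$.

Define
\[
T:=\frac{W^2}{|Q|^2}-1=\frac{16s^2(W+\mu)}{|Q|^2},\qquad q:=\frac W{|Q|^2},\qquad\kappa:=\frac B{2r}<\frac12.
\]
Using $4S=W-\mu$, we obtain
\[
\Theta=(1-\kappa)T+(2\vartheta A/r+\kappa)\mu q-\kappa.
\]
With $X:=\mu+4y$ we have $W=X+16s^2$, $|Q|^2=X^2+64s^2y$, and $X^2\ge4y(X+\mu)$. Hence $q$ and $T/s^2$ are nondecreasing functions of $s>0$. In particular $q\ge q_0$ and $T\ge\vartheta^2T_0$. Since also $\mu q_0\le1+T_0$,
\[
\Theta-\vartheta\,\Theta_0\ge(1-\kappa)(\vartheta^2-\vartheta)T_0-(\vartheta-1)\kappa(\mu q_0-1)\ge\vartheta(\vartheta-1)(1-2\kappa)T_0.
\]
Consequently,
\begin{equation}\label{mono}
\Xi-\vartheta\,\Xi_0\ge\vartheta(\vartheta-1)\big((1-2\kappa)T_0D-k_0^2\big).
\end{equation}
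The monotonicity of $T/s^2$ also gives $T_0\ge16s_0^2(2\mu+4y)/X^2$. We now distinguish the two dimensions.
\begin{itemize}
\item If $n=8$, then $D\ge7\mu+50y$, and so $T_0D\ge50$. Here $1-2\kappa\ge1-6/16.2>1/2$ and $k_0^2=25$.
\item If $n=9$, then $D\ge8\mu+65y$, and so $T_0D\ge144$. Here $1-2\kappa\ge1-10.7/20.6>0.48$ and $k_0^2<69$.
\end{itemize}
In both cases the right-hand side of \eqref{mono} is nonnegative.

{\em Step 3.} We may thus take $s=s_0$. We must show that the polynomial
\[
\Pi:=r|Q|^2\,\Xi=\big(16s_0^2\,r(W+\mu)+2W(A\mu-BS)\big)D-k_0\,r|Q|^2(2\mu-2y+k_0)
\]
satisfies $\Pi\ge cR^4$. Write $\mu=n-1+5t$, with $t\ge0$, and let $y_*:=(n-5)/2+2t$. Dividing by $(y-y_*)^2$, we have
\[
\Pi=(y-y_*)^2(c_4y^2+c_3y+c_2)+c_1(y-y_*)+c_0.
\]

For $n=8$, expanding gives
\begin{align*}
\Pi={}&128y^4+(61\mu+147.2)y^3-(75.75\mu^2-529\mu+89.6)y^2\\
&-(2.5\mu^3+155.6\mu^2-468\mu+108.8)y+\mu^2(6.25\mu^2-6.4\mu-130.8).
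\end{align*}
Hence $c_4=128$, $c_3=958.2+817t$, and
\begin{align*}
c_2&=2488.25+2858.3t+862.25t^2,\\
c_1&=-5.9+550.95t+82.65t^2-131.5t^3,\\
c_0&=794.4375+8468.95t+11490.5125t^2+4436.35t^3+194.25t^4.
\end{align*}

For $n=9$, we find
\begin{align*}
\Pi={}&214.4y^4+(105.4\mu+550.4)y^3-(123.9\mu^2-909.15\mu+779.4)y^2\\
&-(3.4\mu^3+441.1625\mu^2-1512\mu+2097.9)y+\mu^2(11.5\mu^2+73.6875\mu-270.3375).
\end{align*}
Hence $c_4=214.4$, $c_3=2251.2+1384.6t$, and
\begin{align*}
c_2&=6711.4+7461.75t+1583.3t^2,\\
c_1&=-2136.3+2147.6t+3029.5375t^2+369.8t^3,\\
c_0&=36412.2+83357.4t+65335.5375t^2+19496.2125t^3+1593.9t^4.
\end{align*}

Take $c_*=190$ if $n=8$, and $c_*=1500$ if $n=9$. Comparing coefficients, we see that
\[
c_2\ge c_*(1+t)^2,\qquad|c_1|\le\tfrac32c_*(1+t)^3,\qquad c_0\ge c_*(1+t)^4.
\]
Therefore,
\[
\Pi\ge c_4y^2(y-y_*)^2+\frac{c_*}4\big((1+t)^2(y-y_*)^2+(1+t)^4\big)\ge cR^4.\qedhere
\]
\end{proof}

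\begin{proof}[Proof of Proposition \ref{symbol}]
Lemmas \ref{jensen}, \ref{reduce}, and \ref{algebra} give $\Lambda\ge cR^{1-s}$ and $\Lambda\ge(1+c/R)|Q\,g_l(i\tau)|$. Hence $E_0\ge cR^{-s}$, and this extends to $(l,\tau)=(0,0)$ by continuity.

It now suffices to show that $|\partial_\alpha E_\alpha|\le CR^{-s}$ for $\alpha\in[0,1/4]$. By smoothness, we may assume that $R$ is large. We have $\partial_\alpha|\sigma|^2=O(1)$ and $\partial_\alpha\omega_\mp=\mp b\mu/L+O(1)$. By \eqref{gP} and Stirling's formula, the functions $g_l$ and $g_{l\pm1}$ are $O(R^{-s})$ at $a+i\tau$, while $g_{l-1}-g_{l+1}=O(LR^{-1-s})$ there. Thus $\partial_\alpha\Lambda_\alpha=O(R^{-s})$.

Stirling's expansions of $\Gamma$ and $\Gamma'/\Gamma$ also give
\[
g_l(\beta)=R^{-s}\big(1+O(R^{-1/2})\big),\qquad\partial_\alpha\log g_l(\beta)=\frac sw-\frac s{\bar w}+O(R^{-1}).
\]
Moreover, $Q_\alpha=\mu+4y+O(R^{1/2})$ and $\partial_\alpha Q_\alpha=O(1)$. It follows that
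\[
\partial_\alpha\big(Q_\alpha\,g_l(\beta)\big)=(\mu+4y)R^{-s}\Big(\frac sw-\frac s{\bar w}\Big)+O(R^{-s}).
\]
The first term is purely imaginary, so it does not contribute to $\partial_\alpha E_\alpha$.
\end{proof}

\section{Proof of the main results}

Let $\alpha$ be given by Proposition \ref{symbol}. We define $M_0(x):\R^n\to\R\times\R^n$ by
\begin{equation}\label{M0}
M_0(x)\,\xi:=|x|^{1-a-\alpha}\Big(\sqrt{4-b^2}\;\theta\cdot\xi\,,\ \ \xi-(1+b)(\theta\cdot\xi)\,\theta\Big).
\end{equation}
Note that $M_0^TM_0=|x|^{2-2a-2\alpha}({\rm Id}+3\,\theta\otimes\theta)$. Both $M_0$ and $M_0^TM_0$ belong to $W^{1,1}_{\rm loc}(\R^n)$.

We identify $\R^n\setminus\{0\}$ with the cylinder $\mathcal C=\R\times S^{n-1}$ through $x\mapsto(\log|x|,\theta)$. The measure on $\mathcal C$ is $|x|^{-n}dx$. Let $\{Y\}$ be a real orthonormal basis of spherical harmonics, and let $l$ be the degree of $Y$. If $\varphi\in C^1_c(\R^n)$, then $|x|^{2s-\alpha}\varphi\in H^1(\mathcal C)$. We expand
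\[
|x|^{2s-\alpha}\varphi(x)=\sum_Y\frac{Y(\theta)}{\sqrt{2\pi}}\int_\R\hat\varphi_Y(\tau)|x|^{-i\tau}d\tau,\qquad\mbox{and set}\qquad\|\varphi\|_*^2:=\sum_Y\int_\R R^{-s}|\hat\varphi_Y|^2d\tau.
\]

\begin{prop}\label{coercive}
For every real $\varphi\in C^1_c(\R^n)$,
\[
\int_{\R^n}\frac{|I\varphi(x)-I\varphi(0)|^2}{|x|^{n+2\alpha}}\,dx\le C\|\varphi\|_*^2\qquad\mbox{and}\qquad\cQ_{M_0}(\varphi,\varphi)\ge c\|\varphi\|_*^2.
\]
\end{prop}

\begin{proof}
For $0<\gamma<n-2s$, the operator $\Phi\mapsto|x|^\gamma I(|x|^{-\gamma-2s}\Phi)$ commutes with dilations and rotations. Its kernel on $\mathcal C$ is positive, with integral $g_0(\gamma)$ in each variable. Hence it is bounded in $L^2(\mathcal C)$, and by Theorem \ref{riesz} it is the multiplier $g_l(\gamma+i\tau)$. We apply this with $\gamma=a$ to the first term of \eqref{Qdiag}, and with $\gamma=1-\alpha$ to the second. Both terms may then be computed by Plancherel's theorem from the modes $\varphi=|x|^{-\sigma}Y$, with $\sigma$ and $\beta$ as in Section 5.

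For such a mode,
\[
M_0\nabla\varphi=|x|^{-a-2s-i\tau}\big(-\sqrt{4-b^2}\,\sigma Y,\ \nabla_\theta Y+b\sigma Y\theta\big).
\]
Let $Y^-:=\nabla_\theta Y+lY\theta$ and $Y^+:=\nabla_\theta Y-(l+2\nu)Y\theta$. These are the restrictions to the sphere of the gradients of the harmonic functions $|x|^lY$ and $|x|^{-l-2\nu}Y$. Their components are therefore spherical harmonics of degrees $l-1$ and $l+1$, respectively. Since $-\Delta_\theta Y=\mu Y$, all the fields $Y^\pm$ are mutually orthogonal in $L^2(S^{n-1})$, with $\|Y^-\|^2=2Ll$ and $\|Y^+\|^2=2L(l+2\nu)$. Moreover,
\[
\nabla_\theta Y+b\sigma Y\theta=\frac{l+2\nu+b\sigma}{2L}\,Y^-+\frac{l-b\sigma}{2L}\,Y^+.
\]
Thus the first term of \eqref{Qdiag} has symbol $\Lambda_\alpha$.

By \eqref{rieszgrad}, $I(\nabla\varphi)=g_l(\beta)|x|^{-\beta-1}(\nabla_\theta Y-\beta Y\theta)$. So the second term of \eqref{Qdiag} has symbol $(\mu+4\beta\bar\sigma)g_l(\beta)$. Taking real parts, we obtain
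\[
\cQ_{M_0}(\varphi,\varphi)=\sum_Y\int_\R E_\alpha\,|\hat\varphi_Y|^2d\tau\ge c\|\varphi\|_*^2.
\]

Finally, $I\varphi$ is bounded and $C^1$, and $|x||\nabla I\varphi|$ is bounded. Hence $|x|^{-\alpha}(I\varphi-I\varphi(0))\in H^1(\mathcal C)$. The radial component of \eqref{rieszgrad} shows that its coefficients are $g_l(\beta)\hat\varphi_Y$. Since $\re\beta=-\alpha$ is fixed, we have $|g_l(\beta)|\le CR^{-s}$, and the first inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{dummy} we may assume \eqref{cases}. Multiplying $u$ by a constant and changing $f$ accordingly, we may also assume that $\|u\|_{L^1_s}=1$. We keep the notation $F$, $v$, $\chi$ of Section 4. By Theorem \ref{L2} and \eqref{v},
\[
\|F\|_{L^2}+\|v\|_{C^4(\overline B_{1/2})}\le C.
\]
Set
\[
M:=\chi M_0,\qquad F_0:=\chi(2\,\cdot)F,\qquad F_1:=F-F_0,\qquad N:=\|F_0\|_*<\infty.
\]
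We will prove that $N\le C$.

{\em Step 1.} We claim that, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{lin}
\Big|\int F\zeta\Big|\le\varepsilon N+C_\varepsilon\qquad\mbox{whenever}\quad|\zeta|+|x||\nabla\zeta|\le|x|^{1-2a-2\alpha}\ \mbox{ in }B_{3/4}\setminus\{0\}.
\end{equation}
Indeed, let $\eta<1/4$ and $\zeta_\eta:=\chi(\cdot/\eta)\zeta$. Then $F=F_0$ on the support of $\zeta_\eta$, and
\[
\Big|\int F\zeta_\eta\Big|=\Big|\int_{\mathcal C}\big(|x|^{2s-\alpha}F_0\big)\big(|x|^{2a+\alpha}\zeta_\eta\big)\Big|\le CN\big\||x|^{2a+\alpha}\zeta_\eta\big\|_{H^1(\mathcal C)}\le CN\eta^{1-\alpha}.
\]
The remaining part satisfies $|\int F(\zeta-\zeta_\eta)|\le C_\eta\|F\|_{L^2}$. This proves \eqref{lin}.

{\em Step 2.} We bound the right-hand side of \eqref{key}. For a smooth field $X$, the functions ${\rm div}(M^TX)$ and ${\rm div}(M^TMX)$ satisfy the hypothesis in \eqref{lin} up to a factor $C\|X\|_{C^2(\overline B_{1/2})}$; here we use $a\ge1$. Integrating by parts, we get
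\[
\Big|\int Z\cdot M\nabla v\Big|\le C(\varepsilon N+C_\varepsilon).
\]
For the same reason, $X(x):=\int H(x,\bar x)Z(\bar x)\,d\bar x$ has $C^2(\overline B_{1/2})$ norm at most $C(\varepsilon N+C_\varepsilon)$. A second application gives $|\int Z\cdot X|\le C(\varepsilon N+C_\varepsilon)^2$. We may assume $C_\varepsilon\ge1$, so that Proposition \ref{basic} yields
\begin{equation}\label{upper}
\cQ_M(F,F)\le C(\varepsilon N+C_\varepsilon)^2.
\end{equation}

{\em Step 3.} Let $F_2:=\chi(8\,\cdot)F$ and $F_3:=2F_0+F_1-2F_2$. Then
\[
\cQ_M(F,F)=\cQ_M(F_0,F_0)+2\cQ_M(F_2,F_1)+\cQ_M(F_3,F_1).
\]
Since $M=M_0$ on the support of $F_0$, Proposition \ref{coercive} gives $\cQ_M(F_0,F_0)\ge cN^2$.

Both $F_1$ and $F_3$ vanish in $B_{1/32}$. In the last term we may therefore replace $M$ by a fixed smooth field, and Lemma \ref{kernel} gives $|\cQ_M(F_3,F_1)|\le C\|F\|_{L^2}^2\le C$.

In the middle term, $F_2$ is supported in $B_{1/16}$ and $F_1$ vanishes in $B_{1/8}$. Integrating by parts in both variables, we find $\cQ_M(F_2,F_1)=\int F\zeta$, where
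\[
\zeta(x):=\chi(8x)\int\sum_{i,j}\partial_{x_i}\partial_{\bar x_j}\big(K(x-\bar x)\mathcal S_{ij}(x,\bar x)\big)F_1(\bar x)\,d\bar x.
\]
The only singularity here is that of $M(x)$ at $x=0$. Hence $\zeta$ satisfies the hypothesis in \eqref{lin} up to a constant factor.

Combining these bounds with \eqref{upper}, we arrive at $cN^2\le C(\varepsilon N+C_\varepsilon)^2$. Choosing $\varepsilon$ small, we conclude that $N\le C$.

{\em Step 4.} In $B_{1/16}$, the gradient of $u-IF_0=v+IF_1$ is bounded by $C$. Thus Proposition \ref{coercive} and the bound on $N$ give, after undoing the normalization,
\[
\int_{B_{1/16}}\frac{|u(x)-u(0)|^2}{|x|^{n+2\alpha}}\,dx\le C\|u\|_{L^1_s}^2.
\]
We apply this to $u(p+\cdot/2)$, with $p\in\overline B_{1/2}$, and obtain
\[
\frac1{|B_\rho|}\int_{B_\rho(p)}|u-u(p)|\le C\rho^\alpha\|u\|_{L^1_s}\qquad\mbox{for }\rho\le1/32.
\]
The choice $\rho=1/32$ bounds $|u(p)|$. If $p,q\in\overline B_{1/2}$ and $\rho=|p-q|\le1/32$, averaging over $B_\rho(p)\cap B_\rho(q)$ gives $|u(p)-u(q)|\le C|p-q|^\alpha\|u\|_{L^1_s}$. This completes the proof.
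\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Extend $f$ to a nondecreasing $C^1$ function on $\R$. We apply Theorem \ref{main}, rescaled, to $u_\lambda$ in balls contained in $\Omega$. For every $\Omega'\Subset\Omega$ this gives
\[
\|u_\lambda\|_{L^\infty(\Omega')}\le C_{\Omega',\Omega}\|u_\lambda\|_{L^1(\Omega)}\le C_{\Omega',\Omega}\|u^*\|_{L^1(\Omega)}.
\]
Let now $\Omega$ be convex. By \cite[Proposition 1.8]{RS}, every bounded positive solution of \eqref{gelfand} with $f$ locally Lipschitz is bounded by $C\|u\|_{L^1(\Omega)}$ in a neighborhood of $\partial\Omega$, where neither the constant nor the neighborhood depends on $\lambda$ or $f$. Both claims follow by letting $\lambda\uparrow\lambda^*$.
\end{proof}

\end{document}
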